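# Stable homology and homotopy of the intersection of two opposite real Bruhat cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $BL_\eta$ be the intersection of two opposite open Bruhat cells in the manifold of complete flags in $\mathbb R^{n+1}$. We compute $H_j(\,\cdot\,;\mathbb Z)$ of every component for $n\ge 2j+7$. In this range, almost all components have the homotopy groups of the loop space of the stable spin group. We also prove that all components are simply connected for every $n$, and we determine their homotopy types for $n=5$.

## 1. Introduction

Put $N=n+1$, and let $\eta\in S_N$ be the longest permutation. Let $\mathrm{Lo}_N$ be the group of real lower unitriangular matrices. Then $BL_\eta\subset \mathrm{Lo}_N$ is the set of matrices whose lower-left corner minors are all nonzero.

Let $\alpha_i(\theta)\in \mathrm{Spin}_N$ lift the rotation by $\theta$ from $e_i$ towards $e_{i+1}$. Put $\acute s_i=\alpha_i(\pi/2)$ and $\hat s_i=\alpha_i(\pi)$. The $\hat s_i$ square to $-1$ and generate a group $M$ of order $2^N$, called $\mathrm{Quat}_N$ in [AS]. Each $\epsilon\in\{\pm1\}^n$ defines an automorphism $g\mapsto g^\epsilon$ with $\alpha_i(\theta)^\epsilon=\alpha_i(\epsilon_i\theta)$. Let $\acute\eta$ be the product of the $\acute s_i$ along a reduced word for $\eta$.

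The space $BL_\eta$ is a disjoint union of open and closed sets $BL_z$, for $z\in\acute\eta M$ (see §2). Put
$$\nu(z)=\#\{\epsilon:\acute\eta^{\,\epsilon}=z\},\qquad\text{so that}\quad \sum_z\nu(z)=2^n .$$
The set $BL_z$ has $\nu(z)$ *thin* components. These are sign twists of the set of totally positive matrices, and they are contractible. All other components are called *thick*.

### Previously known results

- Shapiro, Shapiro and Vainshtein [SSV1, SSV2] proved that $BL_\eta$ has $3\cdot2^n$ components for $n\ge5$.
- Alves and Saldanha [AS, Theorem 1] studied the analogous sets $BL_\sigma$ for all $\sigma\in S_N$. They proved that all components are contractible for $n\le4$, that $BL_{563412}$ has components homotopy equivalent to $S^1$, and that for $n\ge5$ some component of $BL_\eta$ has even Euler characteristic. For $n=5$ they found a component of Euler characteristic $2$ and asked for its homotopy type [AS, §15]. The problem of low-dimensional homology is raised in [AS2].
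- Alves and Leal [AL] proved contractibility of all components for $\sigma\in S_6$ with at most 12 inversions, other than $563412$. For the longer permutations in $S_6$, including $\eta$, they give Euler characteristics.

To my knowledge, no fundamental group or positive-degree homology group of a thick component of $BL_\eta$ had been determined for any $n\ge5$.

### New results

Let $\zeta$ be a symbol with $\zeta^2=1$, and define integers $d_j^\pm$ by
$$\sum_j (d_j^++\zeta d_j^-)\,t^j=\prod_{r\ge1}\frac1{1-\zeta^r t^{4r-2}},\qquad d_j=d_j^++d_j^- .$$
Thus $d_j=0$ for odd $j$, and $d_{2k}$ is the number of partitions of $k$ into distinct parts.

**Theorem A.** *Let $n\ge 2j+7$. For every $z\in\acute\eta M$, the group $H_j(BL_z;\mathbb Z)$ is free of rank*
$$d_j+\nu(z)\,d_j^++\nu(-z)\,d_j^- .$$
*In particular, $H_j(BL_\eta;\mathbb Z)$ is free of rank $3\cdot 2^n\,d_j$.*

So the count $3\cdot2^n$ is the degree-zero term of a formula for all stable Betti numbers. Taking $j=2$ shows that, for $n\ge11$, a component is contractible if and only if it is thin.

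**Theorem B.**

1. *For every $n$, every component of $BL_\eta$ is simply connected.*
2. *Let $m=\lfloor N/2\rfloor\ge4$ and $\nu(z)=\nu(-z)=0$. There is an $(m-3)$-connected map $BL_z\to\Omega\,\mathrm{Spin}$. Hence, for $j\ge1$ and $n\ge2j+7$,*
$$\pi_j(BL_z)\cong\pi_{j+1}(O)=\begin{cases}\mathbb Z& j\equiv2,6\pmod 8,\\ \mathbb Z/2& j\equiv 0,7\pmod 8,\\ 0&\text{otherwise.}\end{cases}$$

Part 2 excludes at most $2^{m+1}$ of the $2^N$ values of $z$, because the elements $\acute\eta^{\,\epsilon}$ have only $2^m$ images in $SO_N$.

**Theorem C.** *For $n=5$, eight components of $BL_\eta$ are homotopy equivalent to $S^2$, and the other $88$ are contractible.*

This answers the question in [AS, §15]. It also shows that Theorem A needs some restriction on $n$. I do not claim that the bound $2j+7$ is optimal.

### Method and credit

We replace $BL_z$ by a fibre of a map from a cube to a spin group, and compare that fibre with the homotopy fibre. The difference is computed using total positivity.

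Lemma 3.1 is a form of Deodhar's recursion [De]. Section 5 is a real analogue of the full-twist recursion of Elias and Hogancamp [EH]. The splitting in §6 uses Tamarkin's half-line projectors [Ta]. An answer of the form "loop space plus extra even classes" is known for locally convex curves in $S^2$ and $S^3$ [Sa, AGS]; those theorems are not used here.

## 2. A compact model

We recall some standard facts [AS, GS]. Let $B$ be the group of upper triangular matrices with positive diagonal and determinant one. Both $B$ and $\mathrm{Lo}_N$ lift to the double cover $\widetilde{SL}_N(\mathbb R)$, which acts on $\mathrm{Spin}_N=\widetilde{SL}_N(\mathbb R)/B$.

The $B$-orbits are the Bruhat cells $C_z$. They are indexed by the group generated by the $\acute s_i$, an extension of $S_N$ by $M$. We have $qC_zq'=C_{qzq'}$ for $q,q'\in M$. The map $u\mapsto u\cdot1$ identifies $\mathrm{Lo}_N$ with an open subset of $\mathrm{Spin}_N$ whose $M$-translates are disjoint, and $BL_z=\mathrm{Lo}_N\cap C_z$.

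For $q\in M$, define $\chi_i(q)=\pm1$ by $q\alpha_i(\theta)q^{-1}=\alpha_i(\chi_i(q)\theta)$. Then $\chi_i(\hat s_j)=-1$ exactly when $|i-j|=1$.

For any word $\beta=s_{i_1}\cdots s_{i_\ell}$, define
$$f_\beta:[0,\pi]^\ell\to \mathrm{Spin}_N,\qquad f_\beta(\theta)=\alpha_{i_1}(\theta_1)\cdots\alpha_{i_\ell}(\theta_\ell).$$
Put $\acute\beta=f_\beta(\pi/2,\dots,\pi/2)$ and
$$X(\beta,q)=f_\beta^{-1}(q)\qquad(q\in M).$$

If $\beta$ is reduced, $f_\beta$ maps the open cube diffeomorphically onto $C_{\acute\beta}$. In particular, suppose $z$ lies over $w\in S_N$ and $s_iw>w$. Then $\alpha_i(\theta)C_z$ stays in one cell for $0<\theta<\pi$, and in one cell for $-\pi<\theta<0$. The same holds on the right.

Our subsets of cubes are semialgebraic in the coordinates $\cos(\theta_k/2),\sin(\theta_k/2)$. We use the fact that a continuous semialgebraic surjection of compact sets with contractible fibres is a homotopy equivalence [Sm]. For example, adjacent equal letters may be merged by adding their angles.

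We also regard words as positive braids. Write $\Delta_l$ for the half twist on the first $l$ strands, and
$$J_{l+1}=s_l\cdots s_1s_1\cdots s_l .$$
The braid $J_{l+1}$ commutes with $s_1,\dots,s_{l-1}$, and $\Delta_l^2=J_2\cdots J_l$. Also $s_i\Delta_l=\Delta_ls_{l-i}$ for $i<l$.

**Lemma 2.1.** *We have $BL_z\simeq X(\Delta_N,q)$, where $q=\acute\eta z^{-1}$.*

*Proof.* Let $\rho(u)=\sum_{i>j}u_{ij}^2$ on $\mathrm{Lo}_N$. Conjugation by $\mathrm{diag}(t,\dots,t^N)$, for $t>0$, preserves $BL_z$ and multiplies $u_{ij}$ by $t^{i-j}$. Hence $BL_z\simeq BL_z\cap\{\rho<r\}$ for every $r>0$.

Let $U_r$ be the preimage of $\{\rho<r\}$ under $q^{-1}f_{\Delta_N}$. It is open in the closed cube, so it is homotopy equivalent to its intersection with the open cube. That intersection is homeomorphic to $BL_z\cap\{\rho<r\}$. For small $r$, triangulation of semialgebraic functions shows that $U_r$ deformation retracts onto $X(\Delta_N,q)$. ∎

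Call $\beta$ *full* if it contains every letter. At a vertex $v$ of the cube, put $t_k=|\theta_k-v_k|$. Moving all factors $\hat s_i$ to the left gives
$$f_\beta(\theta)=f_\beta(v)\prod_k\alpha_{i_k}(\varepsilon_kt_k),\qquad \varepsilon_k=\cos(v_k)\,\chi_{i_k}\Big(\prod_{p>k}\alpha_{i_p}(v_p)\Big).\tag{2.1}$$
The map $v\mapsto(\varepsilon_k)$ is a bijection onto $\{\pm1\}^\ell$.

For full $\beta$, call $v$ *thin* if $\varepsilon_k=\epsilon_{i_k}$ for some $\epsilon\in\{\pm1\}^n$ and all $k$. A thin vertex is isolated in its fibre, since the linear terms in (2.1) cannot cancel. Setting all $t_k=\pi/2$ shows that the number of thin vertices in $X(\beta,q)$ is
$$\nu(\beta,q)=\#\{\epsilon:\acute\beta^{\,\epsilon}=q^{-1}\acute\beta\}.$$
In Lemma 2.1 we therefore have $\nu(\Delta_N,\pm q)=\nu(\pm z)$. Let $Y(\beta,q)$ be $X(\beta,q)$ with its thin vertices removed.

In $\mathrm{Spin}_3$, put $\mathbf i=\hat s_1$, $\mathbf j=\hat s_2$ and $\mathbf i^x=\exp(\pi x\mathbf i/2)$. Quaternion multiplication gives
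$$\alpha_1(\pi x)\alpha_2(\phi)\alpha_1(\pi y)=\cos(\phi/2)\,\mathbf i^{x+y}+\sin(\phi/2)\,\mathbf i^{x-y}\mathbf j.\tag{2.2}$$

**Lemma 2.2.** *Let $\beta'$ be obtained from a full word $\beta$ by one of these moves:*

1. *a braid relation;*
2. *a cyclic rotation;*
3. *deleting $s_{N-1}$, if it occurs exactly once, and lowering $N$ by one.*

*There is a surjection $q\mapsto q'$, commuting with multiplication by $-1$, such that*
$$X(\beta,q)\simeq X(\beta',q'),\qquad \nu(\beta,q)=\nu(\beta',q'),\qquad Y(\beta,q)\simeq Y(\beta',q').$$
*It is bijective for moves 1 and 2, and two-to-one for move 3.*

*Proof.* The assertion about $Y$ follows from the other two, by removing equally many contractible components.

(1) Take $q'=q$. The element $\acute\beta$ is unchanged, and hence so is $\nu$. Commuting letters give a homeomorphism. The maps attached to $s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$ have the same image, the closure of a cell. By (2.2), their fibres are points or segments. Replacing the three angles by their image therefore maps both spaces by homotopy equivalences onto a common space.

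(2) Move an initial letter $s_i$, with angle $\theta$, to the end. If $\chi_i(q)=1$, take $\theta'=\theta$ and $q'=q$. Otherwise take $\theta'=\pi-\theta$ and $q'=q\hat s_i$. This is a homeomorphism. At a vertex, the sign $\varepsilon$ of the moved letter is unchanged. Each other $\varepsilon_k$ is multiplied by $\chi_{i_k}(\alpha_i(\theta'))$, which depends only on $i_k$ and is $1$ when $i_k=i$. So thin vertices correspond.

(3) Rotate so that $\beta=\beta's_{N-1}$. The last angle $\theta$ must be $0$ if $qe_N=e_N$, and $\pi$ otherwise. Forgetting it is a homeomorphism onto $X(\beta',q\alpha_{N-1}(-\theta))$. It preserves thinness by (2.1). ∎

Write $\sim$ for the equivalence relation generated by these moves.

**Lemma 2.3.** *We have $\Delta_{2m}\sim\Delta_m^4$ and $\Delta_{2m+1}\sim J_{m+1}\Delta_m^4$. Each reduction uses $m$ deletions.*

*Proof.* Let $\Sigma_a=\prod_{k=1}^m(s_{a+k-1}\cdots s_k)$ be the crossing of a block of $a$ strands with a block of $m$ strands. The braid relations give
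$$\Delta_{a+m}=\Delta_a\Sigma_a\Delta_m,\qquad \Sigma_a=(s_a\cdots s_{a+m-1})\Sigma_{a-1},\qquad s_{a+i}\Sigma_a=\Sigma_as_i\quad(i<m).$$
So deleting the highest letter turns $\Sigma_a$ into $\Sigma_{a-1}s_1\cdots s_{m-1}$. For $a\ge m$ we can do this $m$ times. Since $(s_1\cdots s_{m-1})^m=\Delta_m^2$, the result is $\Delta_a\Sigma_{a-m}\Delta_m^3$. Now take $a=m$ or $a=m+1$. ∎

## 3. Simple connectivity and the case $n=5$

For a full word $\beta$, let $\kappa(\beta)$ be the largest $r\in\{-2,-1,0,1\}$ such that all $Y(\beta,q)$ are $r$-connected. Here $(-1)$-connected means nonempty. The number $\kappa$ is invariant under $\sim$.

**Lemma 3.1.** *Let $\beta$ be full and let $s$ be a letter. Up to homotopy, $Y(\beta ss,q)$ is the union of the polyhedra $Y(\beta s,q)$ and $Y(\beta s,q\hat s^{-1})$ along $Y(\beta,q\hat s^{-1})$. Hence*
$$\kappa(\beta ss)\ge\min\{\kappa(\beta s),\ \kappa(\beta)+1\}.\tag{3.1}$$

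*Proof.* Merge the last two angles into $t\in[0,2\pi]$. The subsets $t\le\pi$, $t\ge\pi$ and $t=\pi$ are
$$X_1=X(\beta s,q),\qquad X_2=X(\beta s,q\hat s^{-1}),\qquad X_0=X(\beta,q\hat s^{-1}).$$
By (2.1), a thin vertex of $X_0$ is thin in exactly one of $X_1,X_2$. Every other point of $X_0$ is thin in neither. The remaining thin vertices of $X_1$ and $X_2$ have $t\in\{0,2\pi\}$, and they are exactly the thin vertices for $\beta ss$. This gives the union. Inequality (3.1) follows from van Kampen's theorem. ∎

By rotation, the lemma also applies to the triples $(\beta_1ss\beta_2,\ \beta_1s\beta_2,\ \beta_1\beta_2)$ and $(\gamma s,\ \gamma,\ s^{-1}\gamma)$, provided the last entry is positive and full.

**Lemma 3.2.** *If $\beta$ is full on $N$ strands and has length $\ell>2N$, then $\kappa(\beta)\ge-1$.*

*Proof.* We use the count from [AS, Theorem 4]. Let $a(q)$ be the number of vertices over $q$. Fullness gives $a(q)+a(-q)=2^{\ell-N+1}$. In the even Clifford algebra, $M$ consists of an orthonormal basis and its negatives, and
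$$\sum_vf_\beta(v)=\prod_k(1+\hat s_{i_k})=2^{\ell/2}\acute\beta .$$
As $\acute\beta$ is a unit vector, $|a(q)-a(-q)|\le2^{\ell/2}$. Therefore $a(q)\ge2^{\ell-N}-2^{\ell/2-1}>2^{N-1}\ge\nu(\beta,q)$. ∎

**Lemma 3.3.** *On three strands, all eight spaces $Y(\Delta_3^2s_1^ps_2,q)$ are contractible when $p\ge1$. Among the spaces $Y(\Delta_3^2s_1^2s_2^2,q)$, one is homotopy equivalent to $S^1$ and seven are contractible.*

*Proof.* For $a,b\ge3$,
$$\Delta_3^2s_1^{a-2}s_2^{b-2}=s_1^{a-2}\Delta_3s_1^{b-2}\Delta_3\sim s_1^as_2s_1^bs_2 .$$
After merging equal letters, the equation of $X$ becomes
$$\alpha_1(\pi x)\alpha_2(\phi)\alpha_1(\pi y)=q\,\alpha_2(-\psi),\qquad (x,y)\in[0,a]\times[0,b].$$
By (2.2), $\psi$ is determined by $\phi$. The remaining conditions are
$$x+y\equiv c \pmod 4\ \text{ unless }\phi=\pi,\qquad x-y\equiv c'\pmod 4\ \text{ unless }\phi=0 .$$
The eight values of $q$ give the eight pairs $(c,c')\in(\mathbb Z/4)^2$ of equal parity.

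So $X$ is homotopy equivalent to a bipartite graph. Its vertices are the lines $x+y\equiv c$ and $x-y\equiv c'$ that meet the rectangle. Its edges are their intersection points in the rectangle. Summed over all $q$, the Euler characteristic is
$$4(a+b+1)-(a+1)(b+1)=12-(a-3)(b-3).$$

A cycle gives a closed polygon whose sides have slopes alternately $1$ and $-1$, each side having width at least $2$. Looking at a leftmost corner shows $b\ge4$. For $a=b=4$, looking also at a lowest corner shows that the only cycle is the square with corners $(0,2),(2,0),(4,2),(2,4)$.

Thus there are $12$ components in total, both for $b=3$ and for $a=b=4$. Four are thin vertices, and each of the eight spaces $Y$ is nonempty by Lemma 3.2. The lemma follows. ∎

**Proof of Theorem C.** Write $\Delta=\Delta_3$. By Lemma 3.3, all spaces $Y$ are contractible for $\Delta^3\sim\Delta^2s_1^2s_2$ and for $\Delta^3s_1\sim\Delta^2s_1^3s_2$. Since $s_2^{-1}\Delta^3s_1=\Delta^3$, Lemma 3.1 gives the same for $\gamma=\Delta^3s_1s_2$.

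Now $\gamma s_1=\Delta^4$ and $s_1^{-1}\gamma\sim\Delta^2s_1^2s_2^2$. By Lemma 3.1, the spaces $Y(\Delta^4,q)$ are the suspensions of the spaces $Y(\Delta^2s_1^2s_2^2,q')$. So one is a $2$-sphere up to homotopy, and seven are contractible. By Lemmas 2.1–2.3, each occurs $2^3$ times in $BL_\eta$. There are also $32$ thin components. ∎

**Proof of Theorem B(1).** For $n\le4$ this follows from [AS, Theorem 1].

For the remaining cases, call a positive braid $\beta$ on $m\ge3$ strands *good* if:

- it is divisible by $\Delta_m^2$ and has length at least $2m+3$;
- $\kappa(\beta)\ge1$, and $\kappa(s^{-1}\beta)\ge0$ for every letter $s$.

Lemma 3.3 shows that $\Delta_3^3$ is good.

*If $\beta$ is good, so is $\beta t$ for every letter $t$.* The braid $t^{-1}s^{-1}\beta$ is positive. It is full, because any two complementary nonempty sets of strands cross at least four times in $\Delta_m^2$. So its $\kappa$ is at least $-1$, by Lemma 3.2. Apply (3.1) to $(\beta t,\beta,t^{-1}\beta)$ and to $(s^{-1}\beta t,s^{-1}\beta,t^{-1}s^{-1}\beta)$.

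*If $\beta$ is good on $m$ strands, then $\beta J_{m+1}$ is good on $m+1$ strands.* The first condition is clear. For the second, put
$$J^{(k)}=s_m\cdots s_ks_k\cdots s_m,\qquad R_k=s_m\cdots s_k\cdots s_m=s_k\cdots s_m\cdots s_k .\tag{3.2}$$
Let $\gamma$ be $\beta$ or $s_i^{-1}\beta$ with $i<m$. Deleting the single $s_m$ and using the previous paragraph gives $\kappa(\beta R_k)\ge1$ and $\kappa(\gamma R_k)\ge0$. Lemma 3.2 gives $\kappa(\gamma J^{(3)})\ge-1$.

Apply (3.1) to $(\gamma J^{(k)},\gamma R_k,\gamma J^{(k+1)})$, first with $k=2$ and then with $k=1$. We obtain $\kappa(\beta J_{m+1})\ge1$ and $\kappa(s_i^{-1}\beta J_{m+1})\ge0$ for $i<m$. Finally, $s_m^{-1}\beta J_{m+1}\sim\beta J_m$, which is good.

Since $\Delta_m^3J_{m+1}$ divides $\Delta_{m+1}^3$, induction shows that $\Delta_m^3$ is good for all $m\ge3$. Hence $\Delta_m^4$ and $J_{m+1}\Delta_m^4$ are good. By Lemmas 2.1–2.3, for $n\ge5$ each $BL_z$ has exactly one thick component, and it is simply connected. ∎

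## 4. Convolution on the spin group

In §§4–6 we take $K=\mathrm{Spin}_m$, for any $m\ge3$, and $\Delta=\Delta_m$. Fix a field $\mathbb F$. We work in the bounded-below derived category $D$ of sheaves of $\mathbb F$-vector spaces on $K$, with its standard $t$-structure [KS].

Juxtaposition denotes convolution: $FG$ is the derived direct image of $F\boxtimes G$ under multiplication. Thus $D^{\ge a}D^{\ge b}\subset D^{\ge a+b}$. An object is *built from* a family if it is obtained from members of that family by finitely many extensions, without further shifts.

Let $\delta_g$ be the skyscraper sheaf at $g$. For an interval $I\subset\mathbb R$, put $\langle I\rangle_i=\alpha_{i!}\mathbb F_I$. Define
$$S_i=\langle[0,\pi]\rangle_i,\qquad L_i=\langle\mathbb R\rangle_i,\qquad O_i=\mathbb F_{\alpha_i(\mathbb R)},\qquad \Theta_l=\mathbb F_{\mathrm{Spin}_l}.$$

For a word $\beta$, put $S_\beta=S_{i_1}\cdots S_{i_\ell}=Rf_{\beta*}\mathbb F$. The direct image may equally be taken from the open cube. So, for a reduced word $w$, the object $\delta_qS_w$ is the derived direct image of the constant sheaf on $C_{q\acute w}$. In particular, $S_\beta$ depends only on the braid $\beta$.

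We have $S_i\delta_q\cong\delta_{q'}S_i$, where $q\mapsto q'$ is a permutation of $M$. Hence a factor $\delta_q$ or $S_\Delta$ can be moved through a product of $S_i$'s and $\delta_q$'s, leaving a product of the same kind. The anti-automorphism of $K$ that fixes every $\alpha_i(\theta)$ reverses convolution, so each statement has a *mirror* version.

Let $\mathcal C\subset D$ consist of the complexes whose cohomology sheaves are constant of finite rank on every Bruhat cell.

**Lemma 4.1.**

1. *Let $F\in\mathcal C$. If $x:T\to K$ and $b:T\to B$ are continuous maps from a locally compact space, then $x^*F\cong(b\cdot x)^*F$.*
2. *Every bounded object of $\mathcal C\cap D^{\ge0}$ is built from objects $\delta_qS_w[-a]$, with $w$ reduced and $a\ge0$. Bounded objects of $\mathcal C$ are closed under convolution.*
3. *For $F\in\mathcal C$, the stalk of $FS_\Delta$ at $\acute\Delta$ is isomorphic to the stalk $F_1$.*

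*Proof.* (1) A contraction of $B$ gives a homotopy from $x$ to $b\cdot x$ whose tracks stay in cells. By proper base change, the pull-back of $F$ to $T\times[0,1]$ comes from $T$.

(2) Conversely, the isomorphism in (1) for $T=B\times K$ forces constancy on cells. The action of $B$ commutes with right multiplication by $M$ and permutes the arcs $g\alpha_i([-\pi,0])$. By base change, $\mathcal C$ is therefore stable under $F\mapsto F\delta_q$ and $F\mapsto FS_i$.

Let $F\in\mathcal C\cap D^{\ge0}$ be bounded, and let $\iota$ be the inclusion of a cell that is open in its support. Then $R\iota_*\iota^*F$ is a finite sum of objects $\delta_qS_w[-a]$. The fibre of $F\to R\iota_*\iota^*F$ lies in $\mathcal C\cap D^{\ge0}$ and has smaller support. Induction proves the first claim, and the second follows.

(3) Suppose $ws_i>w$ and $G\in\mathcal C$. The stalk $(GS_i)_{\acute w\acute s_i}$ is the cohomology of $G$ on the arc $\acute w\alpha_i([-\pi/2,\pi/2])$. Each side of the midpoint lies in a single cell, so this cohomology is $G_{\acute w}$. Iterate along a reduced word for $\Delta$. ∎

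Call $F$ *lisse* if its cohomology sheaves are constant on $K$, and *acyclic* if $R\Gamma(K,F)=0$. Since $K$ is simply connected, lisse complexes are closed under extensions. We have $F\,\mathbb F_K\cong\mathbb F_KF\cong R\Gamma(K,F)\otimes\mathbb F_K$. By truncation, the convolution of $F$ with a lisse complex is lisse, and it vanishes if $F$ is acyclic. By the Künneth formula, a convolution with an acyclic factor is acyclic.

Let $p$ be the endpoint map on the space of paths in $K$ starting at $1$. Then $\mathcal W=Rp_*\mathbb F$ is lisse, and $R\Gamma(K,\mathcal W)=\mathbb F$. Restriction to the constant path gives a map $\mathcal W\to\delta_1$. Its cone $\mathcal E$ is acyclic and lies in $D^{\ge-1}$. For every $F$ there is a triangle
$$F\mathcal W\longrightarrow F\longrightarrow F\mathcal E,\qquad\text{with }F\mathcal W\text{ lisse}.\tag{4.1}$$
Suppose $F=Rf_*\mathbb F$ for a map $f$ from a compact polyhedron to $K$. By base change for the path fibration, the stalk at $1$ of the first arrow is restriction from the homotopy fibre of $f$ to the fibre $f^{-1}(1)$.

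Let $\mathcal N^d$ be the class of objects built from lisse complexes and objects of $D^{\ge d}$. It is stable under convolution with $D^{\ge0}$ on either side. If $F\in\mathcal N^d$, then $F\mathcal E\in D^{\ge d-1}$. In particular, every acyclic object of $\mathcal N^d$ lies in $D^{\ge d-1}$, since then $F\cong F\mathcal E$. Together with (4.1), this gives, for all $F,G\in D$,
$$FG\in\mathcal N^d\quad\Longrightarrow\quad F\mathcal EG\in D^{\ge d-1}.\tag{4.2}$$

## 5. Two connectivity estimates

**Lemma 5.1.** *For $2\le l<m$ there is a triangle*
$$\Theta_{l+1}\longrightarrow\Theta_lS_{J_{l+1}}\longrightarrow\Theta_l\delta_q[1-l].\tag{5.1}$$
*For $|i-j|=1$ we have $O_iS_jS_i\cong S_jS_iO_j$. With $J=s_js_i^2s_j$, there is also a triangle*
$$L_i\delta_{q'}[-2]\longrightarrow L_iS_J^2\longrightarrow O_i\delta_{q''}S_J[-1].\tag{5.2}$$
*Here $q,q',q''$ are suitable elements of $M$.*

*Proof.* Put $c=s_l\cdots s_1$ and $\bar c=s_1\cdots s_l$. On the open cube, $f_c(\theta)^{-1}e_{l+1}$ gives spherical coordinates on the hemisphere $x_1>0$ of $S^l$. Hence $(h,\theta)\mapsto hf_c(\theta)$ is a diffeomorphism
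$$\mathrm{Spin}_l\times(0,\pi)^l\longrightarrow\{g\in \mathrm{Spin}_{l+1}:g_{l+1,1}>0\}.$$
Similarly, $f_{\bar c}(\phi)^{-1}e_1$ parametrizes the hemisphere $(-1)^lx_{l+1}>0$. Therefore
$$f:\mathrm{Spin}_l\times(0,\pi)^{2l}\to \mathrm{Spin}_{l+1},\qquad f(h,\theta)=hf_{J_{l+1}}(\theta),$$
is a submersion. Its fibre over $g$ is
$$\{x\in S^l:\ (-1)^lx_{l+1}>0,\ (gx)_{l+1}>0\}.$$
This fibre is empty on the coset $\Gamma=\{g:ge_{l+1}=(-1)^{l+1}e_{l+1}\}=\mathrm{Spin}_l\,q$. Over the complement $U$ of $\Gamma$, the fibres form a bundle of open $l$-discs.

Let $\iota$ be the inclusion of $U$. Then $\Theta_lS_{J_{l+1}}=R\iota_*\mathbb F_U$. The coset $\Gamma$ has codimension $l$ and oriented normal bundle, which gives (5.1).

For the other claims we may assume $(i,j)=(1,2)$, since $\alpha_i$ and $\alpha_j$ generate a copy of $\mathrm{Spin}_3$. Take $l=2$. Both $O_1S_2S_1$ and $S_2S_1O_2$ are the derived direct image of the constant sheaf on $\{g_{31}>0\}$, so they are isomorphic.

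Now $U$ is the complement of a great circle in $S^3$, and $f$ is a homotopy equivalence onto $U$. Let $\mathcal L$ be the local system on $U$ with stalk $\mathbb F[\pi_1U]=\mathbb F[t^{\pm1}]$. Let $S_J^\circ$ be defined like $S_J$, with open intervals in place of closed ones. The disc bundle $f$ gives
$$L_1S_J=R\iota_*\mathcal L,\qquad L_1S_J^\circ=\iota_!\mathcal L[-2].$$
A meridian of $\Gamma$ generates $\pi_1U$. It has no invariants on $\mathbb F[t^{\pm1}]$, and its coinvariants are the trivial module $\mathbb F$. So there is a triangle
$$L_1S_J^\circ[2]\longrightarrow L_1S_J\longrightarrow\mathbb F_\Gamma[-1].$$
We have $\langle(0,\pi)\rangle_kS_k\cong\delta_{\hat s_k}[-1]$, and $J$ is a palindrome. Hence $S_J^\circ S_J\cong\delta_{q'}[-4]$. Convolving the last triangle with $S_J$ gives (5.2). ∎

**Proposition 5.2.**

1. *For every $i$, we have $O_iS_\Delta^5\in\mathcal N^{m-1}$.*
2. *For every $d$ there is an $r$ with the following property. For all $i$ and all bounded $F\in\mathcal C\cap D^{\ge0}$, both $L_iFS_\Delta^r$ and $FS_\Delta^rL_i$ lie in $\mathcal N^d$.*

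*Proof.* We first show that, for $2\le l\le p\le m$, the object $\Theta_lS_{J_{l+1}}\cdots S_{J_p}$ is built from objects
$$S_a\Theta_{l'}S_b\delta_q[-e],\qquad l\le l'\le p,\quad e\ge(p-l')(l-1),\tag{5.3}$$
where $a,b$ are words in $s_1,\dots,s_{p-1}$.

This is trivial for $p=l$. For the inductive step, multiply (5.3) by $S_{J_{p+1}}$ and move that factor next to $\Theta_{l'}$. This is possible because $J_{p+1}$ commutes with $b$. Write $J_{p+1}=xJ_{l'+1}\bar x$, where $x=s_p\cdots s_{l'+1}$ and $\bar x$ is its reverse. The object $S_x$ commutes with $\Theta_{l'}$. By (5.1), either $l'$ increases by one, or $e$ increases by $l'-1\ge l-1$. This proves the claim.

Since $\Theta_lS_i\cong\Theta_l$ for $i<l$, the case $p=m$ describes $\Theta_lS_\Delta^2$. Terms with $l'=m$ are lisse. As $\Delta^2$ is central, we can apply this description repeatedly.

Start with $\Theta_2=O_1$. The first application gives terms with $e\ge m-l'$. In the second application, every term that does not reach $\Theta_m$ gains at least $l'-1$ more. In every application, such a term gains at least $1$. Hence
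$$O_1S_\Delta^4\in\mathcal N^{m-1},\qquad O_1S_\Delta^{2r}\in\mathcal N^r .$$

The word $w=(s_{i-1}s_i)\cdots(s_1s_2)$ is reduced, so $\Delta=wu$ for a positive $u$. Lemma 5.1 gives $O_iS_w\cong S_wO_1$. Therefore
$$O_iS_\Delta^{2r+1}\cong S_wO_1S_\Delta^{2r}S_u .$$
This proves (1). It also shows that $O_iS_\Delta^r\in\mathcal N^d$ for all large $r$.

The braid $J^2$ in (5.2) divides $\Delta^4$. So, if $L_iS_\Delta^r$ and $O_iS_\Delta^r$ lie in $\mathcal N^d$, then $L_iS_\Delta^{r+4}\in\mathcal N^{d+1}$. By induction on $d$, we get $L_iS_\Delta^r\in\mathcal N^d$ for all large $r$. Since $L_i\delta_q\cong\delta_qL_i$, part (2) follows from this statement, its mirror, and Lemma 4.1(2). ∎

## 6. Signs and total positivity

Say that $F$ has *right sign $+$ at $i$* if its pull-back along every curve $\theta\mapsto g\alpha_i(\theta)$ has zero $R\Gamma_c$ on every bounded interval $(a,b]$. Define *right sign $-$* using intervals $[a,b)$. Define *left signs* using the curves $\theta\mapsto\alpha_i(\theta)g$. These properties pass to direct summands.

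On $\mathbb R$, the convolution of $\mathbb F_{(a,b]}$ with $\mathbb F_{[c,d)}$ is zero. Hence $F\langle(a,b]\rangle_i$ has right sign $+$ at $i$, and $F\langle[a,b)\rangle_i$ has right sign $-$. The open endpoint may be infinite. The mirror statements hold for left signs. Lisse complexes and complexes $FO_i$ have both right signs at $i$.

Put $\lambda_i(t)=I+tE_{i+1,i}$.

**Lemma 6.1.** *Fix $i$ and a sign $\sigma$. Let $\Pi\subset \mathrm{Lo}_m$ be closed, with $\sigma u_{i+1,i}\ge0$ on $\Pi$. Suppose $\Pi$ is stable under left and right multiplication by $\lambda_i(\sigma t)$ for $t\ge0$. Then $R\Gamma_c(q\Pi,F)=0$ in each of these cases:*

- *$F$ has right sign $-\sigma$ at $i$;*
- *$F\in\mathcal C$ has left sign $-\chi_i(q)\sigma$ at $i$.*

*Proof.* The set $\Pi$ meets each left or right coset of $\lambda_i(\mathbb R)$ in a closed half-line pointing in direction $\sigma$, or not at all. By base change for the map to the coset space, it suffices to prove vanishing on each half-line.

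In $K$, the curve $q\,u\lambda_i(t)$ is an increasing reparametrization of a bounded arc $g\alpha_i(\theta)$. This proves the first case.

For the second, use $q\lambda_i(t)=\lambda_i(\chi_i(q)t)q$ and
$$\lambda_i(t)=b(t)\,\alpha_i(\arctan t),\qquad b(t)\in B.\tag{6.1}$$
The factor $b(t)$ can be removed by Lemma 4.1(1). ∎

The sheaf $S_i$ maps onto $\delta_1$ and onto $\delta_{\hat s_i}$, with kernels $\langle(0,\pi]\rangle_i$ and $\langle[0,\pi)\rangle_i$. This gives the following rule.

**Corollary 6.2.** *For $\Pi$ and $i$ as above, consider $R\Gamma_c(q\Pi,\,\cdot\,)$ of a convolution of bounded objects of $\mathcal C$. A factor $S_i$ at either end may be replaced by one of $\delta_1,\delta_{\hat s_i}$ without changing the result.*

Let $P_l$ be the monoid generated by the $\lambda_i(t)$ with $i<l$ and $t\ge0$. By [Lu], it is closed. It is also the disjoint union, over $w\in S_l$, of the sets $\{\lambda_{i_1}(t_1)\cdots\lambda_{i_\ell}(t_\ell):t_k>0\}$, where $s_{i_1}\cdots s_{i_\ell}$ is any reduced word for $w$. Define
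$$\mu_q^\epsilon(F)=R\Gamma_c(qP_m^\epsilon,F).$$
Left and right translations by $M$ permute the sets $qP_m^\epsilon$. So Lemma 6.1 and Corollary 6.2 give:
$$\text{all }\mu_q^\epsilon\text{ vanish on lisse complexes, and on }FO_iS_\gamma\text{ for bounded }F\in\mathcal C.\tag{6.2}$$

Let $\beta$ be full, and let $v$ be its thin vertex with sign vector $-\epsilon$. By (2.1), $S_\beta$ is $\delta_{f_\beta(v)}$ followed by the factors $\langle-\epsilon_{i_k}[0,\pi]\rangle_{i_k}$. In computing $\mu_q^\epsilon$, Lemma 6.1 replaces these factors by $\delta_1$, one at a time from the right. Thus $\mu_q^\epsilon(S_\beta)$ is $\mathbb F$ if $f_\beta(v)=q$, and zero otherwise. Hence
$$\bigoplus_\epsilon\mu_q^\epsilon(S_\beta)\cong\mathbb F^{\nu(\beta,q)},\quad\text{concentrated in degree }0.\tag{6.3}$$

**Proposition 6.3.** *Let $G\in\mathcal C$ be bounded, with $L_iG=0=GL_i$ for all $i$. Let $e$ be odd, with $1\le e\le m-3$. Suppose $H^a\mu_q^\epsilon(G)=0$ for all $q,\epsilon$ and all $a\le e$ with $a\ne0$. Put $\nu_\pm=\sum_\epsilon\dim H^0\mu_{\pm1}^\epsilon(G)$. Then*
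$$\dim H^j(G_1)=\nu_+d_j^++\nu_-d_j^-\qquad\text{for all }j\le e.$$

*Proof.* **Step 1: splitting by signs.** The exact sequence
$$0\to L_i\to\langle(-\infty,0]\rangle_i\oplus\langle[0,\infty)\rangle_i\to\delta_1\to0$$
splits $G$ into two summands, with right signs $+$ and $-$ at $i$. Repeat this for all $i$ and on both sides. We obtain $G=\bigoplus G_{\epsilon',\epsilon}$, where $G_{\epsilon',\epsilon}$ has left signs $\epsilon'$ and right signs $\epsilon$.

We need one observation.

> $(*)$ If $g\alpha_i(\theta)=\alpha_i(\chi\theta)g$ for all $\theta$, and $\epsilon_i'\ne\chi\epsilon_i$, then $(G_{\epsilon',\epsilon})_g=0$.

Indeed, the pull-back to this curve has zero $R\Gamma_c$ on half-open intervals of both kinds, and hence on $[0,\infty)$ and $(-\infty,0]$. It also has zero $R\Gamma_c$ on $\mathbb R$, because $GL_i=0$. Mayer–Vietoris gives $(*)$.

By $(*)$, only the summands $G_{\epsilon,\epsilon}$ contribute to $G_1$. By Lemma 6.1, only $G_{\epsilon,\epsilon}$ contributes to $\mu_{\pm1}^\epsilon(G)$. After applying the automorphism $\epsilon$, we may therefore assume that all left and right signs of $G$ are $+$.

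Put $V_l(q)=R\Gamma_c(qP_l,G)$. Then $V_1(q)=G_q$ and $V_m(q)=\mu_q^{(+,\dots,+)}(G)$. Moreover,
$$V_l(q)=0\quad\text{if }\chi_i(q)=-1\text{ for some }i\ne l.\tag{6.4}$$
For $i<l$ this is Lemma 6.1. For $i>l$, the group $\alpha_i(\mathbb R)$ commutes with $\mathrm{Spin}_l$, so $G$ vanishes on $q\,\mathrm{Spin}_l$ by $(*)$.

**Step 2: a recursion in $l$.** Put $\omega_r=\hat s_1\hat s_3\cdots\hat s_{2r-1}$. Suppose $l<m$ and $\chi_i(q)=1$ for all $i\le l$. We claim that there is a triangle
$$V_l(q\,\omega_{\lceil l/2\rceil})[-l]\longrightarrow V_{l+1}(q)\longrightarrow V_l(q).\tag{6.5}$$

Write $P_{l+1}=A_1\sqcup\dots\sqcup A_{l+1}$, where $A_{l+1}=P_l$ and $A_k=\lambda_k((0,\infty))A_{k+1}$. For $u\in\lambda_k(t_k)\cdots\lambda_l(t_l)P_l$, the first $l+1$ entries of row $l+1$ of $u^{-1}$ are
$$(0,\dots,0,\ \pm t_k\cdots t_l,\ \dots,\ t_{l-1}t_l,\ -t_l,\ 1).$$
So each union $A_k\cup\dots\cup A_{l+1}$ is closed, and multiplication $(0,\infty)\times A_{k+1}\to A_k$ is a homeomorphism.

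Let $\chi=\chi_k(q')$, for any $q'\in M$. By (6.1) and Lemma 4.1(1), we can compute $R\Gamma_c(q'A_k,G)$ by pulling back along
$$(\theta,x)\mapsto\alpha_k(\chi\theta)x,\qquad 0<\theta<\pi/2,\quad x\in q'A_{k+1}.$$
Each such $x$ lies in a cell over some $w$ with $s_kw>w$. So the range of $\theta$ can be enlarged to $(0,\pi)$ without changing the result. The left sign of $G$ makes $R\Gamma_c$ vanish over the angle intervals $(0,\pi]$ and $(-\pi,0]$. Therefore
$$R\Gamma_c(q'A_k,G)\cong R\Gamma_c(q''A_{k+1},G)[-1],\qquad q''=\begin{cases}q'\hat s_k&\chi=1,\\ q'&\chi=-1.\end{cases}$$

Starting from $q$ and iterating, we get
$$R\Gamma_c(qA_k,G)\cong V_l(q\hat s_k\hat s_{k+2}\cdots)[k-l-1],$$
where the indices in the product do not exceed $l$. For $2\le k\le l$ this vanishes, by (6.4) with $i=k-1$. The pieces $A_1$ and $A_{l+1}$ give (6.5).

**Step 3: solving the recursion.** Let $2r+1\le m$ and $q=\pm1$. We have $\omega_r^2=(-1)^r$, and $\chi_i(\omega_r)=-1$ exactly for $i=2r$. So $V_{2r-1}(q\omega_r)=0$ by (6.4). Applying (6.5) with $l=2r-1$, to $q$ and to $q\omega_r$, gives
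$$V_{2r}(q)\cong V_{2r-1}(q),\qquad V_{2r}(q\omega_r)\cong V_{2r-1}((-1)^rq)[1-2r].$$
Write $V^a$ for $H^aV$. Then (6.5) with $l=2r$ gives a long exact sequence
$$\cdots\to V_{2r+1}^a(q)\to V_{2r-1}^a(q)\to V_{2r-1}^{a-(4r-2)}((-1)^rq)\to V_{2r+1}^{a+1}(q)\to\cdots\tag{6.6}$$

Suppose $V_{2r+1}(\pm1)$ vanishes in negative degrees and in odd degrees $\le e$. Since $V_{2r-1}$ is bounded below, induction on $a$ gives the same vanishing for $V_{2r-1}(\pm1)$. As $e$ is odd, (6.6) then breaks into short exact sequences for $a\le e$. Put
$$p_l=\sum_{a\le e}\big(\dim V_l^a(1)+\zeta\dim V_l^a(-1)\big)t^a .$$
We conclude that $(1-\zeta^rt^{4r-2})\,p_{2r-1}\equiv p_{2r+1}\pmod{t^{e+1}}$.

By hypothesis, $p_m=\nu_++\zeta\nu_-$. If $m$ is odd, this starts a descending induction.

If $m$ is even, $\omega_{m/2}$ is central. For central $q$, (6.5) gives the exact sequence
$$V_{m-1}^{a-m+1}(q\omega_{m/2})\to V_m^a(q)\to V_{m-1}^a(q)\to V_{m-1}^{a-m+2}(q\omega_{m/2}).$$
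Induction on $a$ shows that $V_{m-1}^a(q)=0$ for $a<0$. It follows that $V_m^a(q)\cong V_{m-1}^a(q)$ for $a\le m-3$. So $p_{m-1}=p_m$, and the induction starts at $m-1$.

In both cases,
$$p_1\equiv(\nu_++\zeta\nu_-)\prod_{r\ge1}(1-\zeta^rt^{4r-2})^{-1}\pmod{t^{e+1}},$$
since the factors with $2r+1>m$ do not affect these degrees. Taking the coefficient of $\zeta^0t^j$ proves the proposition. ∎

## 7. Proofs of Theorems A and B(2)

Let $m=\lfloor N/2\rfloor\ge4$, $K=\mathrm{Spin}_m$ and $\Delta=\Delta_m$. The condition $n\ge2j+7$ is equivalent to $j\le m-4$.

By §2, there is a $q_0$ such that
$$BL_z\simeq X:=X(\beta,q_0),\qquad \nu(\pm z)=\nu(\beta,\pm q_0),\qquad \beta=J\Delta^4 .$$
Here $J$ is empty if $N$ is even, and $J=J_{m+1}$ if $N$ is odd. In the odd case, $q_0$ and $S_J$ live on $\mathrm{Spin}_{m+1}$. In both cases define complexes on $K$ by
$$Z=(\delta_{q_0^{-1}}S_J)|_K,\qquad F=ZS_\Delta^4=(\delta_{q_0^{-1}}S_\beta)|_K .$$
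They are bounded objects of $\mathcal C\cap D^{\ge0}$, and $F_1=R\Gamma(X,\mathbb F)$.

**Step 1: the functionals of $F$.** We claim that, in degrees $\le m-2$,
$$\bigoplus_\epsilon\mu_q^\epsilon(F)\cong\mathbb F^{\nu(\beta,q_0q)},\quad\text{concentrated in degree }0.\tag{7.1}$$
For even $N$ this is (6.3).

For odd $N$, work on $\mathrm{Spin}_{m+1}$ and put
$$\Pi^\epsilon=P_{m+1}^{(\epsilon,+)}\cup P_{m+1}^{(\epsilon,-)}.$$
These two closed sets meet in $P_m^\epsilon$. Let $\mathcal K^d$ be the class of bounded $G\in\mathcal C$ such that every $R\Gamma_c(q\Pi^\epsilon,G)$ vanishes in degrees below $d$. By Corollary 6.2, this class is stable under convolution on either side with $\delta_q$, and with $S_i$ for $i<m$.

Clearly $\delta_1\in\mathcal K^0$. Also $S_m\in\mathcal K^d$ for all $d$, since $q\Pi^\epsilon$ meets $\alpha_m([0,\pi])$ in a half-open interval or not at all. In the notation (3.2), it follows that $S_{R_k}\in\mathcal K^d$ for all $d$.

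Mayer–Vietoris for $[0,2\pi]=[0,\pi]\cup[\pi,2\pi]$ shows that $S_{J^{(k)}}$ is built from translates of $S_{R_k}$ and of $S_{J^{(k+1)}}[-1]$. Here $J^{(m+1)}$ is the empty word. Descending induction gives $S_J\in\mathcal K^m$, and hence $S_\beta\in\mathcal K^m$. Now Mayer–Vietoris for $\Pi^\epsilon$, together with (6.3) on $\mathrm{Spin}_{m+1}$, proves (7.1).

**Step 2: lengthening the word.** There is an exact sequence $0\to O_i\to S_i^4\to\delta_1\to0$. For any words $\gamma_1,\gamma_2$, it gives a map
$$ZS_{\gamma_1s_i^4\gamma_2}S_\Delta^4\longrightarrow ZS_{\gamma_1\gamma_2}S_\Delta^4$$
with fibre $Q=ZS_{\gamma_1}O_iS_{\gamma_2}S_\Delta^4$.

By (6.2), all $\mu_q^\epsilon(Q)$ vanish. By Proposition 5.2(1), $QS_\Delta\in\mathcal N^{m-1}$. So $Q\mathcal ES_\Delta\in D^{\ge m-2}$ by (4.2). The object $Q\mathcal E$ lies in $\mathcal C$ by (4.1). Hence Lemma 4.1(3) shows that $(Q\mathcal E)_1$ vanishes in degrees below $m-2$.

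Take $r$ from Proposition 5.2(2) with $d=m$, and write $\Delta^r=t_1\cdots t_p$ as a word. The word
$$\gamma=t_1\cdots t_p\,t_p^3\cdots t_1^3$$
is obtained from the empty word by inserting fourth powers of letters. Put $F'=ZS_\gamma S_\Delta^4$. The preceding paragraph gives
$$\mu_q^\epsilon(F')\cong\mu_q^\epsilon(F),\qquad H^j((F'\mathcal E)_1)\cong H^j((F\mathcal E)_1)\quad(j\le m-4).\tag{7.2}$$

**Step 3: the error term.** By Proposition 5.2(2) and (4.2), both $L_iF'\mathcal E$ and $F'\mathcal EL_i$ lie in $D^{\ge m-1}$.

The convolution of a sheaf with $L_i$ is concentrated in degrees $0$ and $1$, because its stalks are compactly supported cohomology on $\mathbb R$. So the hypercohomology spectral sequence degenerates. It follows that convolution with $L_i$, on either side, kills $\mathcal H^a(F'\mathcal E)$ for $a\le m-3$.

Thus $G=\tau_{\le m-3}(F'\mathcal E)$ is a bounded object of $\mathcal C$ with $L_iG=0=GL_i$. By (4.1), (6.2) and (7.2), the functionals $\mu_q^\epsilon(G)$ and $\mu_q^\epsilon(F)$ agree in degrees $\le m-3$. Using (7.1), apply Proposition 6.3 with $e$ the odd member of $\{m-4,m-3\}$. With (7.2), this gives
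$$\dim H^j((F\mathcal E)_1)=\nu(z)d_j^++\nu(-z)d_j^-\qquad(j\le m-4).\tag{7.3}$$

**Step 4: the homotopy fibre.** Let $T=f_J^{-1}(q_0K)$. Then $F$ is the direct image of the constant sheaf under
$$q_0^{-1}f_\beta:T\times(\text{the cube of }\Delta^4)\longrightarrow K .$$
Let $\Phi$ be the homotopy fibre of this map over $1$.

For even $N$, the space $T$ is a point. For odd $N$, its cohomology is the stalk of $S_J\Theta_m$ at $q_0$. By the mirror of (5.1), $T$ then has the cohomology of a point in degrees $\le m-2$.

The fibration $\Omega K\to\Phi\to T\times(\text{cube})$ is pulled back from the simply connected space $K$. Its Serre spectral sequence therefore gives
$$H^j(\Phi;\mathbb F)\cong H^j(\Omega K;\mathbb F)\qquad(j\le m-3).\tag{7.4}$$
The map $\Omega K\to\Omega\,\mathrm{Spin}$ is $(m-2)$-connected. By Bott's theorem [Bo1], $H_*(\Omega\,\mathrm{Spin};\mathbb Z)$ is free, with Poincaré series $\prod_{r\ge1}(1-t^{4r-2})^{-1}$. So the groups (7.4) have dimension $d_j$.

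**Step 5: conclusion.** The stalk of (4.1) at $1$ gives the exact sequence
$$H^{j-1}((F\mathcal E)_1)\to H^j(\Phi)\to H^j(X)\to H^j((F\mathcal E)_1)\to H^{j+1}(\Phi).\tag{7.5}$$
For $j\le m-4$, the two outer maps vanish by parity. Therefore
$$\dim H^j(X;\mathbb F)=d_j+\nu(z)d_j^++\nu(-z)d_j^- .$$
This holds over every field, and $X$ is a compact polyhedron. By universal coefficients, $H_j(X;\mathbb Z)$ is free of that rank. Summing over the $2^{n+1}$ values of $z$ gives $2^{n+1}d_j+2^nd_j=3\cdot2^nd_j$. This proves Theorem A.

Now suppose $\nu(z)=\nu(-z)=0$. The map $q_0^{-1}f_\beta$ extends to the whole cube of $\beta$, with values in the stable group $\mathrm{Spin}$. So $\Phi$ maps to the homotopy fibre of this extension, which is homotopy equivalent to $\Omega\,\mathrm{Spin}$. On the fibre $\Omega K$, this map is the standard inclusion up to homotopy. By (7.4), it induces isomorphisms on cohomology in degrees $\le m-3$.

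By (7.3) and (7.5), the composite $X\to\Omega\,\mathrm{Spin}$ induces an isomorphism on $H^j(\,\cdot\,;\mathbb F)$ for $j\le m-4$, and an injection for $j=m-3$. This holds for every field, and both spaces have finite type. So the relative integral homology vanishes in degrees $\le m-3$.

The space $\Omega\,\mathrm{Spin}$ is simply connected, and $X$ is connected and simply connected by §3. By the relative Hurewicz theorem, the map is $(m-3)$-connected. Bott periodicity [Bo2] completes the proof of Theorem B(2). ∎
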